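\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dD}{\,\mathrm d}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Travelling waves for bacteria with internal adaptation]{Travelling waves for the bacterial run-and-tumble model with internal adaptation: existence, thresholds and maximal speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bacteria that consume an attractant migrate in travelling bands. Such waves have been constructed for macroscopic equations, and for kinetic equations in which cells react instantaneously. Real cells, however, perceive gradients only through an internal memory. This leads to the following question:
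\begin{center}
when can cells with memory travel as a wave, and how fast?
\end{center}
We construct travelling waves for the kinetic equation with a methylation variable, coupled to a diffusing attractant which is consumed and sensed logarithmically. The adaptation time and the internal noise are arbitrary. Slow waves exist above an explicit sensitivity threshold. Without noise and for a class of saturating responses, the threshold is exact: bands exist if and only if the adaptation time is below a critical value. No wave exceeds an explicit speed. For linear consumption or high gain, every smaller speed is attained, up to an error of the order of the adaptation time. When this time vanishes, the waves converge along subsequences to waves of the run-and-tumble equation. The proof rests on an exact kinetic version of the Keller--Segel equation, built from the expected remaining duration of a run.
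\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1966, J.~Adler \cite{Adler} placed \emph{E.~coli} at one end of a tube containing an attractant and saw the cells leave in sharp bands of constant speed. The population creates a gradient by consuming the attractant, and then climbs it. E.~Keller and L.~Segel \cite{KS} reproduced this with a drift-diffusion equation in which cells follow the gradient of $\ln S$, where $S$ is the concentration of attractant, and consume it at rate $S^k$ with $k<1$. Their band exists when the ratio of the chemotactic coefficient to the motility exceeds $1-k$, and it may then travel at any speed.

This description leaves out two features of bacteria. They move at finite speed, by runs and tumbles \cite{Alt,ODA}, and they detect a gradient only by comparing the present signal with a remembered one \cite{MK}. Kinetic models with both features were developed by R.~Erban and H.~Othmer \cite{EO}. We use the version studied by B.~Perthame, M.~Tang and N.~Vauchelet \cite{PTV} and by A.~Blaustein \cite{Bl}. Since we look for planar waves, we keep only the position $x\in\R$ and the velocity $v\in[-1,1]$ along the direction of propagation. The distribution $p$ of cells with methylation level $m\in\R$ solves
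\begin{equation}\label{eq:p}
\partial_tp+v\,\partial_xp-\frac1\eps\,\partial_m\big[(m-M)p\big]-\sigma\eps\,\partial_m^2p
=\Lambda\Big(\frac{m-M}{\eps}\Big)\Big(\nu\int p\dD v-p\Big).
\end{equation}
Here $\eps>0$ is the adaptation time, $\sigma\ge0$ the intensity of the internal noise, $\Lambda$ the tumbling rate, and $\nu$ the law of the velocity after a tumble. In \cite{PTV,Bl} the signal $M$ is prescribed. In this article it is generated by the cells:
\begin{equation}\label{eq:S}
M=\beta\ln S,\qquad \partial_tS-D\,\partial_x^2S=-\rho\,S^k,\qquad \rho=\iint p\dD v\dD m,
\end{equation}
with a gain $\beta>0$, a diffusivity $D>0$ and an exponent $k\in[0,1]$. Logarithmic sensing is documented in \cite{Kal}.

For a prescribed signal, the limit $\eps\to0$ of \eqref{eq:p} is the run-and-tumble equation \cite{PTV,Bl}
\begin{equation}\label{eq:lim}
\partial_t\bar p+v\,\partial_x\bar p=\nu\int\bar\Lambda(D_tM)\,\bar p\dD v-\bar\Lambda(D_tM)\,\bar p,
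\qquad \bar\Lambda(s)=\int_\R\Lambda(y-s)\dD\cM(y),
\end{equation}
where $D_t=\partial_t+v\partial_x$ and $\cM$ is the centred Gaussian measure of variance $\sigma$ (the Dirac mass at $0$ if $\sigma=0$). This explains how adaptation lets one cell respond to a gradient. The conclusion of \cite{Bl} asks whether, once the signal is coupled to the cells, the model produces the collective patterns seen in experiments. We answer this question for travelling waves.

\medskip
Let us review what is known. At the macroscopic level, the waves of \cite{KS} have a large literature, including the case $D>0$ \cite{NI,Sch}; see the survey \cite{Wang}. At the kinetic level, waves were obtained for two-velocity models without internal variable by R.~Lui and Z.-A.~Wang \cite{LW} and by C.~Xue \emph{et al.} \cite{XHPE}. B.~Franz \emph{et al.} \cite{FXPE} simulated cells with internal dynamics and proliferation, and constructed waves for reduced continuum equations. For a continuum of velocities, the main result is due to V.~Calvez \cite{Cal}. He constructed pulses for the model of J.~Saragosti \emph{et al.} \cite{Sar}, which has two chemicals and an instantaneous response to the sign of their variations. His proof relies on monotonicity properties of the density, and he leaves memory effects as an open problem. For coupled models with internal variables, global solutions are known \cite{BC,Liao}, J.~Liao \cite{Liao} studied a fast adaptation limit, and aggregation has been explored numerically \cite{Yas}. To our knowledge, no travelling wave has been constructed for a kinetic chemotaxis equation that retains the internal variable.

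\medskip
We now describe the mechanism formally. We look for solutions depending on $z=x-ct$, with $c>0$. As in \cite{PTV}, we use the variable $y=(m-M)/\eps$. The distribution $q$ of $(z,v,y)$ then solves
\begin{equation}\label{eq:q}
\left\{\begin{aligned}
&(v-c)\,\partial_zq-\frac1\eps\,\partial_y\big[(y+(v-c)g)\,q+\sigma\partial_yq\big]=\Lambda(y)\Big(\nu\int q\dD v-q\Big),\\
&DS''+cS'=\rho S^k,\qquad g=M'=\beta S'/S.
\end{aligned}\right.
\end{equation}
We write $\av f$ for the $z$-marginal of $f(v,y)\,q$, so that $\rho=\av1$. Let $\tau(y)$ be the expected time until the next tumble for a cell in state $y$ in a uniform environment; see \eqref{def:tau}. It satisfies
\begin{equation}\label{eq:tau}
\frac1\eps\,(\sigma\tau''-y\tau')-\Lambda\tau=-1,\qquad\text{and we set}\qquad \kappa=-\frac{\tau'}{\eps\,\tau}.
\end{equation}
Multiplying \eqref{eq:q} by $(v-c)\tau(y)$ gives the exact relation
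\begin{equation}\label{eq:KS}
\frac{\mathrm d}{\mathrm dz}\av{(v-c)^2\tau}=g\,\av{(v-c)^2\kappa\tau}-c\,\av{\Lambda\tau},
\end{equation}
in which the three brackets are non-negative. If $c$ and $g$ are small, we expect $q\approx\rho\,\nu\otimes\cM$. Then \eqref{eq:KS} reduces to the Keller--Segel equation $\rho'=(\chi_\eps\,g-c/\mu)\rho$, with $\mu=\int v^2\dD\nu\int\tau\dD\cM$ and
\begin{equation}\label{def:chi}
\chi_\eps=\frac{\int\kappa\tau\dD\cM}{\int\tau\dD\cM}.
\end{equation}
This suggests the threshold $\beta\chi_\eps>1-k$. Our proof does not close \eqref{eq:KS}. It turns \eqref{eq:KS}, and a variant adapted to steep gradients, into inequalities that remain valid far from equilibrium.

\section{Assumptions and main results}

We assume throughout that $\nu$ is a probability measure on $[-1,1]$ such that
\begin{equation}\label{hyp:nu}
\int v\dD\nu=0,\qquad \nu\text{ has no atom in }(-1,1).
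\end{equation}
This covers the two-velocity model, and the projections of the uniform measures on spheres and balls in any dimension. The tumbling rate satisfies
\begin{equation}\label{hyp:L}
\Lambda\in W^{2,\infty}(\R),\qquad \Lambda'\ge0,\qquad 0<\Lambda_-:=\inf\Lambda<\Lambda_+:=\sup\Lambda.
\end{equation}

\begin{definition}\label{def:wave}
A \emph{wave} of speed $c>0$ is a distributional solution $(p,S)$ of \eqref{eq:p}-\eqref{eq:S}, depending on $(t,x)$ only through $z=x-ct$, such that:
\begin{itemize}
\item $S\in C^1(\R)$ is positive, $S(-\infty)=0$ and $S(+\infty)=1$;
\item $p$ is a non-negative measure and, for every integer $n\ge0$, the integral of $|m-M|^n$ with respect to $p$ over the slab $\{z_0\le z\le z_0+1\}$ is bounded uniformly in $z_0$.
\end{itemize}
A \emph{band} is a wave of finite mass. Waves of \eqref{eq:S}-\eqref{eq:lim} are defined in the same way, with $n=0$ only.
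\end{definition}

Three numbers govern the results. The first is the unique zero $c_*\in(0,1)$ of the decreasing function
\begin{equation}\label{def:I}
I(c)=\frac1{\Lambda_-}\int(v-c)_+\dD\nu-\frac1{\Lambda_+}\int(v-c)_-\dD\nu .
\end{equation}
The same type of speed appears in \cite{Cal}. The other two are the mean sensitivity $\chi_\eps$ defined in \eqref{def:chi} and the maximal sensitivity $\bar\kappa_\eps=\sup\kappa$. We prove in Lemma \ref{lem:tau} that
\begin{equation}\label{eq:chi}
0\le\chi_\eps\le\bar\kappa_\eps\le\frac{\|\Lambda'\|_\infty}{1+\eps\Lambda_-},\qquad
\lim_{\eps\to0}\chi_\eps=\int\Lambda'\dD\cM,\qquad
\chi_\eps=\frac{\Lambda'(0)}{1+\eps\Lambda(0)}\ \text{ if }\sigma=0.
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{hyp:nu}-\eqref{hyp:L}. Let $\eps,\beta,D>0$, $\sigma\ge0$ and $k\in[0,1]$.
\begin{enumerate}
\item[(i)] \emph{Slow waves.} If $\beta\chi_\eps>1-k$, there are $c_0,C>0$ such that, for every $c\in(0,c_0)$, there is a wave of speed $c$ with $\|M'\|_\infty\le Cc$.
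\item[(ii)] \emph{Fast waves.} There is a speed $c_\eps\in(0,c_*]$, depending only on $\eps,\nu,\Lambda_\pm$ and satisfying
\[
c_*-c_\eps\le C(\nu,\Lambda_\pm)\,\eps,
\]
with the following property. For every $c\in(0,c_\eps)$ there is $\vartheta_0>0$, independent of $\beta,k,D$, such that a wave of speed $c$ exists whenever $(1-k)/\beta\le\vartheta_0$. In particular, if $k=1$, waves exist for all $c\in(0,c_\eps)$ and all $\beta,D>0$.
\item[(iii)] \emph{Non-existence.} There is no wave of speed $c>c_*$. If $\beta\bar\kappa_\eps\le1-k$, there is no wave at all. If $\beta\chi_\eps<1-k$, there is $\eta_0>0$ such that no wave satisfies $\|M'\|_\infty\le\eta_0$.
\item[(iv)] \emph{Shape.} For every wave, $\rho$ and $M'$ are bounded positive functions, $\int\rho S^k\dD z=c$, $S$ decays exponentially at $-\infty$, and $\rho$ decays exponentially at $+\infty$. If $k<1$, then $\rho$ also decays exponentially at $-\infty$, so the wave is a band. If $k=1$, the wave is a front of infinite mass.
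\end{enumerate}
\end{theorem}

When $\bar\kappa_\eps=\chi_\eps$, items (i) and (iii) give a necessary and sufficient condition. This happens for the saturating law $\Lambda(y)=\Lambda_0\big(1+\alpha y/(1+|y|)\big)$, $0<\alpha<1$, which satisfies \eqref{hyp:sat} below.

\begin{corollary}\label{cor}
Assume in addition that $\sigma=0$, $k<1$ and
\begin{equation}\label{hyp:sat}
\Lambda'(y)\le\Lambda'(0)\,\min\big(1,\Lambda(y)/\Lambda(0)\big)\qquad\text{for all }y\in\R.
\end{equation}
Then \eqref{eq:p}-\eqref{eq:S} admits a band if and only if
\[
\beta\,\Lambda'(0)>(1-k)\big(1+\eps\,\Lambda(0)\big).
\]
\end{corollary}

Our last result is the fast adaptation limit for these solutions of the coupled system.

\begin{theorem}\label{th:lim}
Assume \eqref{hyp:nu}-\eqref{hyp:L} and one of the following conditions:
\begin{enumerate}
\item[(a)] $\beta\int\Lambda'\dD\cM>1-k$ and $c>0$ is small enough;
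\item[(b)] $0<c<c_*$ and $(1-k)/\beta$ is below a positive number depending only on $c,\sigma,\nu,\Lambda$.
\end{enumerate}
Then for all small $\eps$ there is a wave $(p^\eps,S^\eps)$ of speed $c$ with $S^\eps(0)=1/2$, and the following holds. Every sequence $\eps\to0$ has a subsequence along which $S^\eps\to S$ in $C^1_{\rm loc}$ and $\int p^\eps\dD m\to\bar p$ weakly, where $(\bar p,S)$ is a wave of speed $c$ of \eqref{eq:S}-\eqref{eq:lim}.

For $k=1$, the system \eqref{eq:S}-\eqref{eq:lim} has waves of every speed in $(0,c_*)$ and of no speed larger than $c_*$.
\end{theorem}

The main difficulty is that the gradient is produced by the cells and could concentrate at the back of the wave, where the response saturates and cells are left behind. We therefore truncate the gradient at a level $\eta$ and solve the truncated problem by a fixed point argument. We then show that the truncation is never active. If the gradient reached $\eta$, the density would grow fast enough to keep the gradient large on a whole half-line, which is impossible for a finite mass.

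\medskip
Let us comment on these statements. By \eqref{eq:chi} and (iii), a long memory destroys all bands, whatever the noise. For $k=0$ the mass of a band equals its speed, so $c_*$ is also a critical mass: no band is heavier, and any smaller mass is carried by a band when adaptation is fast and the gain is high. The value of $\chi_\eps$ for $\sigma=0$ agrees with the macroscopic coefficients of \cite{EO}.

Computing a drift from the duration of a run goes back to P.-G.~de Gennes \cite{dG}. Correcting the position by a function of the velocity is the idea behind the confinement estimates of \cite{MW,EY} for cells without memory. The new ingredients are the way these ideas combine into exact signed identities with memory (Proposition \ref{prop:id}), and the barrier argument of Proposition \ref{prop:barrier}.

Our results have limitations. We prove neither uniqueness nor stability. For $k<1$, the full set of speeds is not determined at moderate gain, and for general $\Lambda$ the range $\beta\chi_\eps\le1-k<\beta\bar\kappa_\eps$ is only partly covered. Our model has one chemical, as in \cite{KS}, so Theorem \ref{th:main} does not contain the result of \cite{Cal}.

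\section{A priori estimates}\label{sec:apriori}

In this section the gradient $g$ is given and the problem is linear. We compare the density with a function of bounded logarithmic derivative, bound the moments in $y$, construct solutions, and prove \eqref{eq:KS}.

In Sections \ref{sec:apriori} and \ref{sec:grad} we assume $0<c\le c_*$, so that $|v-c|\le2$, and $0<\eps\le\eps_1$ for an arbitrary fixed $\eps_1$. A constant is called \emph{universal} if it depends only on $\nu$ and $\Lambda_\pm$.

Let $g(z)$ be continuous and let $\lambda(z,v,y)$ be continuous with values in $[\Lambda_-,\Lambda_+]$. Unless otherwise stated, $\lambda=\Lambda(y)$. We set $\Pi\psi=\int\psi\dD\nu(v)$ and
\[
\cL\psi=(v-c)\,\partial_z\psi+\frac1\eps\Big(\sigma\partial_y^2\psi-\big(y+(v-c)g\big)\partial_y\psi\Big)+\lambda\,(\Pi\psi-\psi).
\]
A \emph{solution} is a non-negative measure $q$, finite on bounded slabs in $z$, such that $\int\cL\psi\dD q=0$ for all smooth compactly supported $\psi$. We also use test functions that are continuous in $v$, $C^1$ in $z$ and $C^2$ in $y$ ($C^1$ if $\sigma=0$), without compact support. This is justified by mollification and by truncation, first in $y$ and then in $z$, since all the terms involved will be integrable. Taking $\psi=\theta(z)f(v,y)$, we obtain
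\begin{equation}\label{eq:mom}
\frac{\mathrm d}{\mathrm dz}\av{(v-c)f}=\av{\cL f}.
\end{equation}
In particular, the flux $\av{v-c}$ is constant.

\medskip
The first lemma is a Harnack inequality. It uses only the bounds on the tumbling rate.

\begin{lemma}\label{lem:H}
There are universal constants $K>0$ and $C_1\ge1$ with the following property. For every non-zero solution $q$ there is a positive function $N$ with $|N'|\le KN$ such that
\[
C_1^{-1}N\le\rho\le C_1N,\qquad C_1^{-1}N\le\av{(v-c)^2f}\le C_1N,
\]
for every continuous $f(v,y)$ with values in $[1/\Lambda_+,1/\Lambda_-]$.
\end{lemma}

\begin{proof}
Since $I(c_*)=0$, the measure $\nu$ charges both $[-1,0)$ and $(c_*,1]$. Hence we can choose $\delta>0$ and a continuous function $\omega(v)$ that vanishes on $[-\delta,c_*+\delta]$, is non-positive on the left of this interval and non-negative on its right, and satisfies $\Pi\omega=0$, $\Pi|\omega|=1$. Then
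\[
\delta|\omega|\le(v-c)\,\omega\le C(v-c)^2 .
\]
Set $N=\av{(v-c)\omega}$ and $K=\Lambda_+/\delta$. By \eqref{eq:mom}, $N'=-\av{\lambda\omega}$, so $|N'|\le KN$ as measures. Thus $N$ is a locally Lipschitz function, which is either positive or identically zero.

Next, \eqref{eq:mom} with $f=|\omega|$ gives $\av{(v-c)|\omega|}'\ge\Lambda_-\rho-KN$. Since $|\av{(v-c)|\omega|}|\le N$, testing against a bump function yields
\begin{equation}\label{eq:weakH}
\rho([z-1,z+1])\le CN(z).
\end{equation}
In particular $N>0$. With $f=v-c$ we find $|\av{(v-c)^2}'|=|\av{\lambda v}|\le\Lambda_+\rho$. A function is bounded on a unit interval by its mean plus its variation, so \eqref{eq:weakH} gives $\av{(v-c)^2}\le CN$. We also have $N\le C\av{(v-c)^2}\le4C\rho$. It only remains to prove that $\rho\le CN$.

By \eqref{hyp:nu}, there is a universal $\delta_1\le\Lambda_-/(2K)$ such that $\nu([c-\delta_1,c+\delta_1])\le\Lambda_-/(4\Lambda_+)$ for all $c\in[0,c_*]$. Let $s(v)\in[0,1]$ be continuous, equal to $1$ for $|v-c|\le\delta_1/2$ and to $0$ for $|v-c|\ge\delta_1$. Then $\av{1-s}\le CN$. For a smooth compactly supported $\theta\ge0$, set
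\[
\psi(z,v)=s(v)\int_0^\infty e^{-\Lambda_-t}\,\theta\big(z+(v-c)t\big)\dD t.
\]
This function and its derivative are $O(e^{-2K|z|})$, so they are integrable by \eqref{eq:weakH}. We have
\[
\cL\psi=-s\theta+(\Lambda_--\lambda)\psi+\lambda\Pi\psi\le-s\theta+\Lambda_+\Pi\psi .
\]
Hence $\av s\le\varpi*\rho$, where $\varpi$ is the image of $\Lambda_+s(v)e^{-\Lambda_-t}\dD t\dD\nu$ under $(t,v)\mapsto(v-c)t$. Our choice of $\delta_1$ gives $\int e^{K|z|}\dD\varpi\le1/2$, and so $\varpi*N\le N/2$. We iterate the inequality $\rho\le CN+\varpi*\rho$. The remainder $\varpi^{*j}*\rho$ tends to $0$ locally by \eqref{eq:weakH}, and we obtain $\rho\le2CN$.
\end{proof}

When $g$ is bounded and non-negative, we call \emph{profile} for $g$ a non-zero solution such that
\[
\av{v-c}=0\qquad\text{and}\qquad\int e^{-2K|z|}\,|y|^n\dD q<\infty\quad\text{for all }n\ge0.
\]
The profiles for $g$ form a convex cone. The next lemma shows that the internal variable is confined to $|y|\le2\|g\|_\infty$, up to fluctuations that do not depend on $g$.

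\begin{lemma}\label{lem:y}
Let $q$ be a profile for $(g,\lambda)$ with $0\le g\le\eta$. For all $n\ge1$ and $z_0\in\R$,
\[
\int_{z_0}^{z_0+1}\av{(|y|-2\eta)_+^n}\le C\,N(z_0),
\]
where $C$ depends only on $n,\sigma,\eps_1,\nu,\Lambda_\pm$.
\end{lemma}

\begin{proof}
Let $\Phi=(|y|-2\eta)_+$ and $w=1/\cosh(2K(z-z_0))$, so that $|w'|\le2Kw$. For $n\ge\max(2,4\eps_1K)$,
\[
\eps\,\cL(w\Phi^{2n})\le w\big[(4\eps K-2n)\Phi^{2n}+4\sigma n^2\Phi^{2n-2}\big]\le n\,w\big[-\Phi^{2n}+4\sigma n\,\Phi^{2n-2}\big].
\]
We integrate with respect to $q$ and apply H\"older's inequality. This gives $\int w\Phi^{2n}\dD q\le(4\sigma n)^n\int w\dD q$, and $\int w\dD q\le CN(z_0)$ by Lemma \ref{lem:H}. Lower moments follow from H\"older's inequality.
\end{proof}

These two lemmas give compactness, and with it the existence of profiles. From now on, weak convergence means convergence against continuous functions with compact support in $z$ and polynomial growth in $y$.

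\begin{lemma}\label{lem:ex}
\emph{(a)} Let $q_j$ be profiles for $(g_j,\lambda_j)$, with $0\le g_j\le\eta$ and $N_j(0)$ bounded. Suppose that $(g_j,\lambda_j)\to(g,\lambda)$ locally uniformly. Then a subsequence converges weakly to a measure $q$ that is either zero or a profile for $(g,\lambda)$, and $N_j\to N$ locally uniformly.

\emph{(b)} If $c<c_*$, every bounded continuous $g\ge0$ admits a profile.
\end{lemma}

\begin{proof}
(a) By Lemmas \ref{lem:H} and \ref{lem:y}, each moment of $q_j$ on $[z,z+1]$ is bounded by $Ce^{K|z|}$, and the $N_j$ are locally equi-Lipschitz. We extract a subsequence and pass to the limit in the equation, in the flux and in these bounds.

(b) Since $I(c)>0$, there is a continuous $\lambda_\flat(v)\in[\Lambda_-,\Lambda_+]$ with $\int(v-c)/\lambda_\flat\dD\nu>0$. Let $\lambda_j$ equal $\Lambda(y)$ for $|z|\le j$, $\lambda_\flat(v)$ for $z\le-j-1$, and $\Lambda_+$ for $z\ge j+1$. Let $b(z,v)$ be bounded, $C^1$ in $z$, and equal to $(v-c)/\lambda_j$ for $|z|\ge j+1$. In this last region,
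\[
\cL(z+b)^2=2z\,\lambda_j\,\Pi b+O(1),
\]
and $\Pi b$ is a positive constant on the left and a negative constant on the right. Hence $\cL(z+b)^2\le C-\delta|z|$ everywhere, for some $C,\delta>0$. We also have $\cL y^{2n}\le C_n-y^{2n}/\eps$.

The operator $\cL$ generates a Markov process. Between jumps, $z$ is affine and $y$ solves a linear stochastic equation. The jumps have bounded rate and redraw $v$ according to $\nu$. We start this process from a point and average its law over $[0,T]$. By Dynkin's formula, $|z|$ and all powers of $|y|$ have bounded mean under these averages. Any limit point as $T\to\infty$ is a probability measure $q_j$ which is a solution and has finite moments in $y$. Its flux is constant and integrable, hence zero. So $q_j$ is a profile for $(g,\lambda_j)$. We multiply it by a constant so that $N_j(0)=1$, and apply (a).
\end{proof}

We now define the expected remaining run time in a constant reference gradient $g_0\ge0$. Let $\xi$ solve $\mathrm d\xi=-\xi\dD t/\eps+\sqrt{2\sigma/\eps}\dD B_t$ with $\xi_0=0$, where $B$ is a Brownian motion. We set
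\begin{equation}\label{def:tau}
\begin{aligned}
Y_t&=-(v-c)g_0+\big(y+(v-c)g_0\big)e^{-t/\eps}+\xi_t,\\
\tau_{g_0}(v,y)&=\E\int_0^\infty e^{-\int_0^t\Lambda(Y_s)\dD s}\dD t,\qquad\kappa_{g_0}=-\frac{\partial_y\tau_{g_0}}{\eps\,\tau_{g_0}} .
\end{aligned}
\end{equation}
For $g_0=0$ these functions do not depend on $v$. They are the functions $\tau$ and $\kappa$ of the introduction. By the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
\frac1\eps\Big(\sigma\partial_y^2-\big(y+(v-c)g_0\big)\partial_y\Big)\tau_{g_0}-\Lambda\tau_{g_0}=-1.
\end{equation}

\begin{lemma}\label{lem:tau}
We have
\[
\frac1{\Lambda_+}\le\tau_{g_0}\le\frac1{\Lambda_-},\qquad0\le\kappa_{g_0}\le\frac{\|\Lambda'\|_\infty}{1+\eps\Lambda_-},\qquad|\partial_y^2\tau_{g_0}|\le C(\Lambda,\eps_1)\,\eps .
\]
Moreover \eqref{eq:chi} holds.
\end{lemma}

\begin{proof}
The first bound is clear. Since $\partial_yY_s=e^{-s/\eps}$,
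\[
-\partial_y\tau_{g_0}=\E\int_0^\infty\Big(\int_0^t\Lambda'(Y_s)e^{-s/\eps}\dD s\Big)e^{-\int_0^t\Lambda(Y_s)\dD s}\dD t .
\]
This expression is non-negative, and it is Lipschitz in $y$ with constant $C\eps$. When $\sigma>0$, \eqref{eq:FK} then shows that $\tau_{g_0}$ is $C^2$ in $y$. With $G(t)=\E\,e^{-\int_0^t\Lambda(Y_s)\dD s}$, we obtain
\[
\kappa_{g_0}\le\|\Lambda'\|_\infty\,\frac{\int_0^\infty(1-e^{-t/\eps})\,G\dD t}{\int_0^\infty G\dD t}.
\]
The function $Ge^{\Lambda_-t}$ is non-increasing and $1-e^{-t/\eps}$ is increasing. By Chebyshev's integral inequality, the ratio is at most its value for $G=e^{-\Lambda_-t}$, which is $1/(1+\eps\Lambda_-)$.

To compute $\chi_\eps$ when $\sigma>0$, we differentiate \eqref{eq:tau} and integrate with respect to $\cM$. When $\sigma=0$, we divide \eqref{eq:tau} by $y$ and let $y\to0$. In both cases,
\[
\int(1+\eps\Lambda)\,\kappa\tau\dD\cM=\int\Lambda'\tau\dD\cM .
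\]
This gives the formula for $\sigma=0$. Since $\tau(y)=\tau(0)+O(\eps|y|)$, it also gives the limit as $\eps\to0$.
\end{proof}

The following identity is the core of the article. It involves the mean displacement, in the moving frame, of a run that starts from the internal state $y$:
\[
\Delta_{g_0}(y)=\int(v-c)\,\tau_{g_0}(v,y)\dD\nu(v).
\]

\begin{proposition}\label{prop:id}
Let $q$ be a profile for $g$, let $g_0\ge0$, and set $P_{g_0}=\av{(v-c)^2\tau_{g_0}}$. Then $P_{g_0}$ is locally Lipschitz, $C_1^{-1}N\le P_{g_0}\le C_1N$, and
\begin{equation}\label{eq:id}
P_{g_0}'=(g-g_0)\,\av{(v-c)^2\kappa_{g_0}\tau_{g_0}}+\av{\Lambda\Delta_{g_0}}.
\end{equation}
For $g_0=0$ this is \eqref{eq:KS}. Consequently, with a universal constant $\gamma>0$,
\begin{equation}\label{eq:decay}
N(z_2)\le C_1^2\,N(z_1)\exp\Big(\bar\kappa_\eps\int_{z_1}^{z_2}g\dD z-\gamma c\,(z_2-z_1)\Big)\qquad\text{for all }z_1\le z_2.
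\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:FK}, the function $f=(v-c)\tau_{g_0}$ satisfies
\[
\cL f=(v-c)(\Lambda\tau_{g_0}-1)+(g-g_0)(v-c)^2\kappa_{g_0}\tau_{g_0}+\Lambda\big(\Delta_{g_0}-(v-c)\tau_{g_0}\big).
\]
The two terms in $\Lambda(v-c)\tau_{g_0}$ cancel, and $\av{v-c}=0$. Hence \eqref{eq:mom} gives \eqref{eq:id}. For $g_0=0$ we have $\Delta_0=-c\tau$. By Lemma \ref{lem:H}, the ratio $\av{\Lambda\tau}/P_0$ lies between two positive universal constants. Therefore $(\ln P_0)'\le\bar\kappa_\eps\,g-\gamma c$, which gives \eqref{eq:decay}.
\end{proof}

\section{Control of the self-generated gradient}\label{sec:grad}

We now couple the cells to the attractant, with a truncated gradient. We first show that a growth property of the density keeps the truncation inactive. We then establish this property in the two regimes of Theorem \ref{th:main}. We write $\vartheta=(1-k)/\beta$.

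A \emph{truncated wave at level $\eta>0$} is a pair $(q,S)$, with $S\in W^{2,\infty}_{\rm loc}(\R)$, such that
\begin{equation}\label{eq:trunc}
\left\{\begin{aligned}
&S=1\ \text{ on }(-\infty,0],\qquad DS''+cS'=\rho S^k\ \text{ on }(0,\infty),\\
&q\text{ is a profile for }g=\min(\beta S'/S,\eta),\qquad A:=\int_0^\infty\rho\dD z<\infty .
\end{aligned}\right.
\end{equation}
For $z\ge0$, the equation on $S$ is equivalent to
\begin{equation}\label{eq:Volt}
S(z)=1+\frac1c\int_0^z\big(1-e^{-c(z-s)/D}\big)\rho(s)S(s)^k\dD s .
\end{equation}
Hence $S$ is non-decreasing, $1+A/c\le S(+\infty)\le e^{A/c}$ by Gr\"onwall's lemma, and $S'(+\infty)=0$. The function $a=S'/S$ vanishes at $0$ and at $+\infty$, and solves on $(0,\infty)$
\begin{equation}\label{eq:Ric}
a'=\frac{\rho S^{k-1}}{D}-F(a),\qquad F(a)=a^2+\frac cD\,a .
\end{equation}
We fix the universal constants $C_0=e\,C_1^2$ and $R=6(C_0C_1)^2$. The growth property reads
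\begin{equation}\label{eq:G}
N(z_2)\ge C_0^{-1}N(z_1)\exp\Big(\vartheta\int_{z_1}^{z_2}g\dD z\Big)\qquad\text{whenever }g\ge\eta/R\text{ on }[z_1,z_2].
\end{equation}

\begin{proposition}\label{prop:barrier}
If a truncated wave at level $\eta$ satisfies \eqref{eq:G}, then $\beta S'/S<\eta$ on $\R$.
\end{proposition}

\begin{proof}
Let $a_1=\eta/\beta$ and suppose that $a$ reaches $a_1$. Let $z_0$ be the last point where $a=a_1$. Let $(z_1,z_2)$ be the connected component of $\{a>a_1/R\}$ containing $z_0$, so that $0<z_1<z_0<z_2<\infty$. Set
\[
B=C_0C_1\,N(z_0)\,S(z_0)^{k-1}/D .
\]

We first show that $B>F(a_1)/3$. On $[z_1,z_0]$, Lemma \ref{lem:H} and \eqref{eq:G} give $\rho\le C_0C_1N(z_0)$. So $s=S/S(z_0)$ satisfies, on this interval,
\[
s''+\frac cD\,s'\le B,\qquad 0<s\le1,\qquad s'\ge0,\qquad s(z_0)=1,\qquad s'(z_0)=a_1.
\]
If $B\le ca_1/D$, then $e^{cz/D}(s'-a_1)$ is non-increasing and vanishes at $z_0$, so $s'\ge a_1\ge a_1s$. If $B\le a_1^2/2$, we multiply $s''\le B$ by $2s'$ and integrate up to $z_0$, which gives $(s')^2\ge a_1^2-2B(1-s)\ge a_1^2s^2$. Both conclusions contradict $a(z_1)=a_1/R$. Hence $B>ca_1/D$ and $2B>a_1^2$, as claimed.

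On $[z_0,z_2]$ we have $g=\beta a$, and so $\exp(\vartheta\int_{z_0}^zg)=(S(z)/S(z_0))^{1-k}$. By Lemma \ref{lem:H} and \eqref{eq:G}, on this interval,
\[
\frac{\rho S^{k-1}}D\ge\frac{N(z_0)S(z_0)^{k-1}}{C_0C_1D}=\frac B{(C_0C_1)^2}>\frac{2F(a_1)}R\ge2F(a_1/R).
\]
By \eqref{eq:Ric}, $a'>0$ almost everywhere in a left neighbourhood of $z_2$. This is impossible, because $a>a_1/R=a(z_2)$ there.
\end{proof}

We turn to shallow gradients. The next proposition shows that, after integration in $z$, the local sensitivity $\kappa$ in \eqref{eq:KS} may be replaced by its mean $\chi_\eps$. The proof uses a standard corrector argument.

\begin{proposition}\label{prop:shallow}
Let $q$ be a profile for a locally Lipschitz $g$ with $0\le g\le\eta\le1$ and $g'\ge-\ell g$, where $\ell\ge0$. For $z_1<z_2$, set $J=\int_{z_1}^{z_2}g\dD z$. Then
\begin{equation}\label{eq:shallow}
\Big|\ln\frac{P_0(z_2)}{P_0(z_1)}-\chi_\eps J+c\int_{z_1}^{z_2}\frac{\av{\Lambda\tau}}{P_0}\dD z\Big|\le C\big((\eta+c+\ell)J+\eta\big),
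\end{equation}
where $C$ depends only on $\nu,\Lambda,\sigma,\eps_1$.
\end{proposition}

\begin{proof}
Let $h=(\kappa-\chi_\eps)\tau$. Then $\int h\dD\cM=0$, and $\|h\|_{W^{1,\infty}}\le C$ by Lemma \ref{lem:tau}. By \eqref{eq:KS}, the left-hand side of \eqref{eq:shallow} is the absolute value of
\[
X=\int_{z_1}^{z_2}g\,\frac{\av{(v-c)^2h}}{P_0}\dD z .
\]
We bound $X$ using only these two properties of $h$. By uniform approximation, we may therefore assume that $h$ is smooth with bounded derivatives. With $Y$ as in \eqref{def:tau} for $g_0=0$, we define
\[
u_1(y)=\E\int_0^\infty h(Y_t)\,e^{-\int_0^t\Lambda(Y_s)\dD s}\dD t,\qquad u_2(y)=\int_0^\infty\E\,h(Y_t)\dD t .
\]
The second integral converges because $\int h\dD\cM=0$: comparing $Y$ with the stationary process gives $|\E\,h(Y_t)|\le C(1+|y|)e^{-t/\eps}$. Writing $\mathcal A=\eps^{-1}(\sigma\partial_y^2-y\partial_y)$, we have
\[
(\mathcal A-\Lambda)u_1=\mathcal Au_2=-h,\qquad|u_1|+|u_2|\le C(1+|y|),\qquad|u_1'|+|u_2'|\le C\eps,
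\]
where the last bound follows from $\partial_yY_t=e^{-t/\eps}$. Let $\mu_2=\int(v-c)^2\dD\nu$ and
\[
u=\big((v-c)^2-\mu_2\big)u_1+\mu_2u_2,\qquad\text{so that}\qquad\cL u=-(v-c)^2h-\frac g\eps(v-c)\,\partial_yu .
\]
By \eqref{eq:mom} and Lemma \ref{lem:H}, the quantity $U=\av{(v-c)u}$ satisfies
\[
\big|U'+\av{(v-c)^2h}\big|\le C\eta\,P_0 .
\]
In particular $|U'|\le CN$. Lemma \ref{lem:y} gives $\int_z^{z+1}|U|\le CN(z)$, and hence $|U|\le CP_0$ pointwise. Moreover $|P_0'|\le C(\eta+c)P_0$ by \eqref{eq:KS}. Integrating by parts,
\[
|X|\le\Big|\int_{z_1}^{z_2}\frac{g\,U'}{P_0}\dD z\Big|+C\eta J\le C\Big(\eta+\int_{z_1}^{z_2}|g'|\dD z+(\eta+c)J\Big).
\]
Finally $|g'|\le g'+2\ell g$, so $\int_{z_1}^{z_2}|g'|\le\eta+2\ell J$.
\end{proof}

\begin{corollary}\label{cor:slow}
Let $\delta>0$. There are $c_0\in(0,c_*)$ and $C_2>0$, depending only on $\delta,\eps_1,\beta,D,\sigma,\nu,\Lambda$, with the following property. If $\chi_\eps\ge\vartheta+\delta$ and $c<c_0$, every truncated wave at level $\eta=C_2c$ satisfies \eqref{eq:G}.
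\end{corollary}

\begin{proof}
By \eqref{eq:Ric}, $g'\ge-\ell g$ with $\ell=\eta/\beta+c/D$. If $g\ge\eta/R$ on $[z_1,z_2]$, then $c(z_2-z_1)\le RJ/C_2$. Hence, as long as $\eta\le1$, \eqref{eq:shallow} yields
\[
\ln\frac{P_0(z_2)}{P_0(z_1)}\ge\Big(\chi_\eps-\frac{CR}{C_2}-C(\eta+c+\ell)\Big)J-C\eta .
\]
We choose $C_2$ large and then $c_0$ small, so that the right-hand side is at least $\vartheta J-1$. Since $C_1^{-1}N\le P_0\le C_1N$, this gives \eqref{eq:G}.
\end{proof}

For steep gradients we use \eqref{eq:id} with a large reference gradient. We need a run to advance on average, even when it starts from an unfavourable internal state. With $\Gamma=1/\Lambda_--1/\Lambda_+$, this is measured by
\[
I_\pm(c,\eps)=\Gamma\int(v-c)_\pm\Big(1+\frac{3R}{|v-c|}\Big)^{-\eps\Lambda_\pm}\dD\nu-\frac c{\Lambda_\pm}.
\]
These functions are continuous and non-increasing in $\eps$. They are positive at $c=0$, and both equal $I(c)$ at $\eps=0$. We define $c_\eps\in(0,c_*]$ as the first positive zero of $\min(I_+,I_-)(\cdot,\eps)$. Since $s\big(1-(1+3R/s)^{-r}\big)\le3Rr$ for $s,r>0$, we have for $c\le c_*$
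\[
I_\pm(c,\eps)\ge I(c)-3R\,\Gamma\Lambda_+\eps\ge\frac{c_*-c}{\Lambda_+}-3R\,\Gamma\Lambda_+\eps .
\]
Therefore
\begin{equation}\label{eq:ceps}
c_*-c_\eps\le3R\,\Gamma\Lambda_+^2\,\eps .
\end{equation}

\begin{proposition}\label{prop:steep}
Let $c<c_{\eps_1}$. There are $\eta,\vartheta_0>0$, depending only on $c,\eps_1,\sigma,\nu,\Lambda$, such that for all $\eps\le\eps_1$ and $\vartheta\le\vartheta_0$, every truncated wave at level $\eta$ satisfies \eqref{eq:G}.
\end{proposition}

\begin{proof}
Let $2\delta=\min(I_+,I_-)(c,\eps_1)>0$. We claim that for $g_0$ large enough and all $\eps\le\eps_1$,
\begin{equation}\label{eq:Delta}
\Delta_{g_0}(y)\ge\delta\qquad\text{for }|y|\le3Rg_0 .
\end{equation}
Since $\tau_{g_0}$ is non-increasing in $y$, we have
\begin{align*}
\Delta_{g_0}(y)&\ge\int(v-c)_+\,\tau_{g_0}(v,3Rg_0)\dD\nu-\int(v-c)_-\,\tau_{g_0}(v,0)\dD\nu&&\text{if }0\le y\le3Rg_0,\\
\Delta_{g_0}(y)&\ge\int(v-c)_+\,\tau_{g_0}(v,0)\dD\nu-\int(v-c)_-\,\tau_{g_0}(v,-3Rg_0)\dD\nu&&\text{if }-3Rg_0\le y\le0.
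\end{align*}
Consider any sequence along which $g_0\to\infty$ and $\eps\to\eps'\in[0,\eps_1]$, and fix $v\ne c$. The variance of $\xi_t$ is at most $\sigma$. So, for the three starting points above and for almost every $t$, $\Lambda(Y_t)$ converges in probability to $\Lambda_+$ or $\Lambda_-$, according to the sign of the limit of $(Y_t-\xi_t)/g_0$.

Starting from $y=0$, this sign is always that of $c-v$. So $\tau_{g_0}(v,0)$ tends to $1/\Lambda_-$ if $v>c$, and to $1/\Lambda_+$ if $v<c$. In the two other cases, the sign changes once, at the time $t_0=\eps'\ln(1+3R/|v-c|)$. Hence
\[
\tau_{g_0}(v,3Rg_0)\to\frac1{\Lambda_+}+\Gamma e^{-\Lambda_+t_0}\quad(v>c),\qquad
\tau_{g_0}(v,-3Rg_0)\to\frac1{\Lambda_-}-\Gamma e^{-\Lambda_-t_0}\quad(v<c).
\]
By dominated convergence, the two lower bounds tend to $I_\pm(c,\eps')\ge2\delta$. This proves \eqref{eq:Delta}.

Let $\eta=Rg_0$ and suppose that $g\ge g_0$ on $[z_1,z_2]$. On this interval the first term in \eqref{eq:id} is non-negative. Since $|\Delta_{g_0}|\le2/\Lambda_-$, we deduce from \eqref{eq:Delta} that
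\[
P_{g_0}'\ge\Lambda_-\delta\,\rho-C\av{\mathbf 1_{|y|>3\eta}}\ge\Lambda_-\delta\,\rho-\frac C\eta\,\av{(|y|-2\eta)_+}.
\]
We divide by $P_{g_0}$, integrate, and use Lemmas \ref{lem:H} and \ref{lem:y}. With $\delta'=\Lambda_-\delta/C_1^2$, and with $C$ independent of $\eta$,
\[
\ln\frac{P_{g_0}(z_2)}{P_{g_0}(z_1)}\ge\delta'(z_2-z_1)-\frac C\eta\,(z_2-z_1+1).
\]
We fix $g_0$ so large that the right-hand side is at least $\delta'(z_2-z_1)/2-1$. Since $g\le\eta$, \eqref{eq:G} follows with $\vartheta_0=\delta'/(2\eta)$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:lim}}

We first construct truncated waves of any mass. We use the theorem of Fan and Glicksberg \cite{Fan,Gl}: a set-valued map from a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point, provided its graph is closed and its values are non-empty and convex.

\begin{proposition}\label{prop:fix}
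For all $c\in(0,c_*)$ and $\eta,A>0$, there is a truncated wave at level $\eta$ with $\int_0^\infty\rho\dD z=A$.
\end{proposition}

\begin{proof}
For $B>0$, let $\cK$ be the set of functions $r$ on $(0,\infty)$ with $0\le r\le Be^{-\gamma cz}$ and $\int r=A$. It is convex and weakly compact in $L^2(0,\infty)$, and non-empty if $B$ is large.

Given $r\in\cK$, let $S\ge1$ solve \eqref{eq:Volt} with $\rho=r$, and extend it by $1$ for $z\le0$. This solution exists and is unique, because $S\mapsto S^k$ is Lipschitz on $[1,\infty)$. The function $g=\min(\beta S'/S,\eta)$ is continuous, and $\int g\le\beta A/c$. By \eqref{eq:decay} and Lemma \ref{lem:H}, every profile for $g$ satisfies
\[
\rho(z)\le CN(0)\,e^{\bar\kappa_\eps\beta A/c}\,e^{-\gamma cz}\quad\text{for }z>0,\qquad N(0)\le C\int_0^1\rho\dD z .
\]
Let $\Psi(r)$ be the set of restrictions $\rho|_{(0,\infty)}$, where $\rho$ is the density of a profile for $g$ with $\int_0^\infty\rho=A$. This set is convex, and it is non-empty by Lemma \ref{lem:ex}(b). By the bounds above, it is contained in $\cK$ if $B$ is large, independently of $r$.

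Let $r_j\rightharpoonup r$ and $\rho_j\rightharpoonup\rho$ in $\cK$, with $\rho_j\in\Psi(r_j)$. The functions $S_j$ are bounded in $W^{2,\infty}$. By uniqueness in \eqref{eq:Volt}, they converge to $S$ in $C^1_{\rm loc}$, so $g_j\to g$ locally uniformly. By Lemma \ref{lem:ex}(a), $\rho\in\Psi(r)$. Thus the graph of $\Psi$ is closed, and a fixed point of $\Psi$ gives a truncated wave.
\end{proof}

The next lemma serves both to let $A\to\infty$ and to let $\eps\to0$. It shows that neither limit can degenerate.

\begin{lemma}\label{lem:lim}
Fix $c\le c_*$ and $\eta>0$. Let $S_j\in W^{2,\infty}_{\rm loc}$ be positive functions with $S_j(0)=1/2$, $S_j(+\infty)=1$ and $0\le g_j:=\beta S_j'/S_j\le\eta$. Let $q_j$ be a profile for $g_j$, with adaptation time $\eps_j\le\eps_1$. Suppose that $DS_j''+cS_j'=\rho_jS_j^k$ on $(-L_j,\infty)$, where $L_j\to\infty$.

Then, along a subsequence, $S_j\to S$ in $C^1_{\rm loc}$ and $q_j\to q$ weakly. The limit satisfies $DS''+cS'=\rho S^k$ on $\R$, $S>0$, $S(-\infty)=0$ and $S(+\infty)=1$. Each moment of $q$ in $y$ is bounded uniformly over unit slabs.
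\end{lemma}

\begin{proof}
We integrate \eqref{eq:Ric} over $[z-1,z]$ and use Lemma \ref{lem:H}. Since $S_j'/S_j\le\eta/\beta$, this gives $N_j\le CS_j^{1-k}\le C$ on $(1-L_j,\infty)$. So the $S_j$ are bounded in $W^{2,\infty}_{\rm loc}$, and $S_j\ge\frac12e^{-\eta|z|/\beta}$. Together with Lemma \ref{lem:y}, this gives the convergences, the equation on $S$ and the bound on the moments. We may also assume that $N_j\to N$ locally uniformly.

By \eqref{eq:decay} and \eqref{eq:chi}, for $z_1\le z_2$,
\begin{equation}\label{eq:decay2}
N_j(z_2)\le C_1^2\,N_j(z_1)\Big(\frac{S_j(z_2)}{S_j(z_1)}\Big)^{\beta\|\Lambda'\|_\infty}e^{-\gamma c(z_2-z_1)}.
\end{equation}
In particular $\rho_j\le Ce^{-\gamma cz}$ for $z\ge0$. We can therefore pass to the limit in the integrated equation, and obtain
\[
DS'(z)+cS(z)=c-\int_z^\infty\rho S^k\dD s\qquad\text{for all }z\in\R .
\]
Since $S$ is monotone and bounded, this implies $S(+\infty)=1$. If $\rho$ were zero, we would have $S=1-\frac12e^{-cz/D}$, which is not positive. Hence $N(0)>0$. Finally, \eqref{eq:decay2} passes to the limit. If $S(-\infty)>0$, it would force $N$ to grow exponentially at $-\infty$, whereas $N$ is bounded.
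\end{proof}

\subsection*{Proof of Theorem \ref{th:main}, items (i) and (ii)}
We take $\eps_1=\eps$. The level $\eta$ is given by Corollary \ref{cor:slow} for (i), and by Proposition \ref{prop:steep} for (ii). The bound on $c_*-c_\eps$ is \eqref{eq:ceps}.

For each $A>c$, Proposition \ref{prop:fix} provides a truncated wave $(q,S)$. By Proposition \ref{prop:barrier}, its gradient is $g=\beta S'/S$. Let $S_\infty=S(+\infty)\ge1+A/c$, and define $L$ by $S(L)=S_\infty/2$. Then $L\ge(\beta/\eta)\ln(S_\infty/2)$, which tends to infinity with $A$. The pairs
\[
\big(S_\infty^{k-1}\,q(\cdot+L),\ S(\cdot+L)/S_\infty\big)
\]
satisfy the assumptions of Lemma \ref{lem:lim} as $A\to\infty$. By Lemma \ref{lem:ex}(a), their limit solves \eqref{eq:q}. Returning to the variable $m=M+\eps y$, we obtain a wave of speed $c$ with $\|M'\|_\infty\le\eta$. \qed

\subsection*{Proof of Theorem \ref{th:main}, items (iii) and (iv)}
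Consider any wave of speed $c>0$, written in the variables $(z,v,y)$. The function $e^{cz/D}S'$ is non-decreasing. If it were negative somewhere, $S$ would be unbounded at $-\infty$. So $S'\ge0$. The non-decreasing function $DS'+cS$ then tends to $0$ at $-\infty$ and to $c$ at $+\infty$, which gives $\int\rho S^k=c$. In particular $\rho\ne0$ and $\rho$ has finite mass on $(0,\infty)$. The flux $\av{v-c}$ is constant, so it vanishes.

\smallskip
\emph{The speed limit.} Let $\lambda_*(v)$ equal $\Lambda_-$ for $v>c$ and $\Lambda_+$ for $v\le c$. The function $b=(v-c)/\lambda_*$ is continuous, and $\Pi b=I(c)$. Suppose that $c>c_*$, so that $I(c)<0$. Formula \eqref{eq:mom} holds for every $c$, and since the flux vanishes it gives
\[
\av{(v-c)b}'=I(c)\av\Lambda+\av{(v-c)(1-\Lambda/\lambda_*)}\le I(c)\,\Lambda_-\,\rho .
\]
As $\rho\neq0$, the non-negative quantity $\av{(v-c)b}$ is not identically zero. It is at most $C\rho$, so the last inequality forces it to grow exponentially at $-\infty$. This contradicts Definition \ref{def:wave}. From now on, $c\le c_*$.

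\smallskip
\emph{The gradient is bounded.} By Lemma \ref{lem:H}, $\rho$ is a bounded positive function. So $S'>0$, and $a=S'/S$ solves \eqref{eq:Ric} on $\R$. We claim that
\begin{equation}\label{eq:NS}
H:=NS^{k-1}\quad\text{is bounded.}
\end{equation}
This is clear if $k=1$, so let $k<1$. On $[z-1,z]$ we have $H\ge e^{-K}H(z)$, and therefore
\[
a'\ge h-a^2-a/D,\qquad\text{where }h=e^{-K}H(z)/(C_1D).
\]
If $h\ge\max(1,4/D^2)$, then $a'\ge\sqrt h/2$ wherever $a\le\sqrt h/2$, and hence $a(z)\ge\sqrt h/2$. Thus there is $H_0$ such that $a\ge\sqrt H/C$ at every point where $H\ge H_0$. If $H(z)\ge e^KH_0$, this applies on all of $[z-1,z]$ and reads $(S^{(1-k)/2})'\ge\sqrt N/C$. Integrating over $[z-1,z]$ gives $H(z)\le C$, which proves \eqref{eq:NS}.

It follows that $a'\le C-a^2$ on $\R$. This implies $a\le\sqrt C$, since otherwise $a$ would blow up at a finite point on the left. So $M'$ is bounded, and $q$ is a profile for $g=M'$.

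\smallskip
\emph{Decay and the maximal sensitivity.} Estimate \eqref{eq:decay} with $z_1=0$ gives the decay of $\rho$ at $+\infty$. With $z_1=z<0=z_2$, and combined with \eqref{eq:NS}, it gives
\begin{equation}\label{eq:back}
S(z)^{\beta\bar\kappa_\eps-(1-k)}\le Ce^{-\gamma c|z|}\qquad\text{for }z<0 .
\end{equation}
Since $S\le1$, this is impossible if $\beta\bar\kappa_\eps\le1-k$. Otherwise it shows that $S$ decays exponentially at $-\infty$. If $k<1$, so does $\rho$, by \eqref{eq:NS}. If $k=1$, integrating \eqref{eq:Ric} gives $\int_z^0\rho\ge c\ln(S(0)/S(z))-C$, which tends to infinity as $z\to-\infty$. This proves (iv).

\smallskip
\emph{Shallow waves.} Suppose that $\chi_\eps<\vartheta$ and $\eta:=\|M'\|_\infty\le1$. Since $N$ is bounded, \eqref{eq:decay} forces $\gamma c\le\bar\kappa_\eps\eta$. By \eqref{eq:Ric}, Proposition \ref{prop:shallow} then applies with $\ell=\eta/\beta+c/D\le C\eta$. It yields \eqref{eq:decay}, and hence \eqref{eq:back}, with $\chi_\eps+C\eta$ in place of $\bar\kappa_\eps$ and with another multiplicative constant. This is impossible when $\chi_\eps+C\eta\le\vartheta$. \qed

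\subsection*{Proof of Corollary \ref{cor}}
By Theorem \ref{th:main} and \eqref{eq:chi}, it suffices to prove that $\kappa\le\kappa(0)=\Lambda'(0)/(1+\eps\Lambda(0))$. For $\sigma=0$, equation \eqref{eq:tau} reads $y\kappa=\Lambda-1/\tau$. Since $(1/\tau)'=\eps\kappa/\tau$, we find
\[
y\kappa'+(1+\eps/\tau)\,\kappa=\Lambda'\qquad\text{for }y\ne0 .
\]
Formula \eqref{def:tau} gives $1/\tau(y)\ge\min(\Lambda(y),\Lambda(0))$. With \eqref{hyp:sat}, this yields
\[
\Lambda'(y)\le\Lambda'(0)\,\frac{1+\eps\min(\Lambda(y),\Lambda(0))}{1+\eps\Lambda(0)}\le\kappa(0)\,\big(1+\eps/\tau(y)\big).
\]
Hence $y\kappa'\le(1+\eps/\tau)(\kappa(0)-\kappa)$. Wherever the continuous function $\kappa$ exceeds $\kappa(0)$, it decreases as $|y|$ increases. So it never exceeds $\kappa(0)$. \qed

\subsection*{Proof of Theorem \ref{th:lim}}
In case (a), \eqref{eq:chi} gives $\delta,\eps_1>0$ such that $\chi_\eps\ge\vartheta+\delta$ for all $\eps\le\eps_1$. In case (b), \eqref{eq:ceps} gives $\eps_1$ such that $c<c_{\eps_1}$. The constants in Corollary \ref{cor:slow} and Proposition \ref{prop:steep} do not depend on $\eps\le\eps_1$. So the construction above provides waves of speed $c$ with $S^\eps(0)=1/2$ and with gradients bounded by a fixed $\eta$.

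We apply Lemma \ref{lem:lim} to a sequence $\eps\to0$, and denote by $\bar p$ the $(z,v)$-marginal of the limit $q$. Multiplying the equation by $\eps$ and passing to the limit, we obtain
\[
\int\theta(z,v)\Big(\sigma h''(y)-\big(y+(v-c)g\big)h'(y)\Big)\dD q=0
\]
for all test functions $\theta$ and $h$, with $g=\beta S'/S$. Therefore, for $\bar p$-almost every $(z,v)$, the conditional law of $y$ is the Gaussian of mean $-(v-c)g(z)$ and variance $\sigma$. The conditional mean of $\Lambda(y)$ is then $\bar\Lambda((v-c)g)=\bar\Lambda(D_tM)$. Passing to the limit with test functions independent of $y$ gives \eqref{eq:lim}.

If $k=1$, condition (b) holds for every $c\in(0,c_*)$. Finally, the proof of the speed limit uses only the fact that the tumbling rate lies in $[\Lambda_-,\Lambda_+]$, so it applies to \eqref{eq:lim}. \qed

\section{Conclusion and perspectives}

We have shown that adaptation, logarithmic sensing and consumption suffice to produce travelling waves at the kinetic level. The criterion of Keller and Segel survives for slow bands, with a sensitivity that accounts for memory and noise. The kinetic description adds a maximal speed and a maximal adaptation time.

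\medskip
The first open question is the long time behaviour of the coupled system. Our fixed point argument gives no uniqueness, and the simulations of a related model in \cite{FXPE} display oscillations when adaptation is slow. The exact set of speeds for fixed $\eps$ is also unknown.

\medskip
A second direction is to enrich the signal. Sensing a self-produced attractant as well would lead to a version with memory of the pulses of \cite{Sar,Cal}. The gradient then changes sign, and the speed becomes an unknown. One could also let the receptors lose sensitivity at low concentration. If $M$ is non-decreasing, Lipschitz and bounded, \eqref{eq:decay} rules out waves. One should then look for slowly leaking bands, or add cell division.

\medskip
Finally, the computation behind \eqref{eq:id} only requires a Markovian internal dynamics, while its signs come from the monotonicity of the run time with respect to the internal state. This suggests that the method could be adapted to nonlinear monotone pathways.

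\end{document}
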